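\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm,a4paper]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theo]{Remark}

\title[The central limit problem for free polynomials]
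{The central limit problem for polynomials in free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The limit laws of infinitesimal sums of free random variables are the freely
infinitely divisible laws. We determine the limit laws of infinitesimal
polynomials of any fixed degree $d$, with no further assumption on the
distributions, the moments or the coefficients. They are exactly the laws in
the chaos of order at most $d$ of a free L\'evy field with jumps in a
semifinite von Neumann algebra. For multilinear forms in free copies of a
variable of finite variance only Wigner integrals occur, and the laws in the
Wigner chaos of order at most $d$ form a closed set. The main tool is a
truncation theorem: a free polynomial which is bounded up to small rank is, up
to comparable rank, a bounded polynomial of the same degree.
\end{abstract}
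\maketitle

\section{Introduction}
The central limit problem asks which distributions can be produced by many
independent random variables, none of which has a noticeable effect on its own.
For sums the classical answer is Khinchin's theorem. Its free counterpart is
due to Bercovici and Pata \cite{BP}: the limit laws of infinitesimal triangular
arrays are precisely the freely infinitely divisible laws. In this paper we
solve the problem for polynomials of arbitrary fixed degree.

Our starting point is the work of Ejsmont and Lehner \cite{EL} on quadratic
forms $\frac1n\sum a^{(n)}_{ij}X_iX_j$ in free copies of a bounded variable.
When the coefficients are bounded and their spectra converge, the limit has
free cumulants of the form $\Tr(A^r)$, and sums of commutators lead to the law
with $R$-transform $\tan z$. Other known results concern special variables or
special limits. Nourdin and Poly \cite{NPoly} described the limits of double
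Wigner integrals. In higher degree there are criteria for semicircular and
free Poisson limits \cite{KNPS,NP,BoP}, and the invariance principle of Deya
and Nourdin \cite{DN}. To our knowledge the possible limits were unknown for
cubic polynomials in semicircular variables, and also for quadratic forms in
general triangular arrays. In classical probability the problem goes back to
Kolmogorov. Herry, Malicet and Poly \cite{HMP} solved it for independent copies
of a fixed variable with all moments finite; see also \cite{Assaad}.

The answer is expressed in terms of \emph{free L\'evy fields}. These are
families of centered variables $X(h\oplus a)$ with free cumulants
$$
K_2=\langle h_1,h_2^*\rangle+\Tr(a_1a_2),\qquad
K_r=\Tr(a_1a_2\dotsm a_r)\quad(r\geq3),
$$
where $h$ runs through a Hilbert space and $a$ through the square integrable
elements of a semifinite von Neumann algebra. Consider polynomials of degree at
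most $d$ in free tuples of possibly unbounded variables, and assume that
resampling any one tuple has a vanishing effect in measure. We show in
Theorem~\ref{thm:main} that their limit laws are exactly the laws of the
elements of
$$
\cC_d=\text{closure in measure of the polynomials of degree $\leq d$ in a free
L\'evy field}.
$$
The same holds for joint distributions. For multilinear forms in free copies of
a variable of finite variance the field is semicircular
(Theorem~\ref{thm:wigner}).

The proof has two parts. First we remove the tails. It is not enough to
truncate the variables, because the coefficients are arbitrary and large terms
may cancel. We show instead in Theorem~\ref{thm:trunc} that a polynomial $F$ of
degree $d$ with $\tau(1_{(t,\infty)}(|F|))\leq\eps$ can be replaced by a
polynomial $G$ of degree at most $d$ such that
$$
\norm{G}\leq C_d\,t,\qquad \rk(F-G)\leq C_d\,\eps .
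$$
This is a purely free phenomenon: it fails for normalized sums of independent
signs. In the second part we factor bounded polynomials into asymptotically
indecomposable pieces and show that these pieces form a free L\'evy field.

\section{Preliminaries}

\subsection{Notation and conventions}
Throughout, $(\M,\tau)$ is a von Neumann algebra with a faithful normal tracial
state, $x^\circ=x-\tau(x)$, and $K_r$ denotes the free cumulants. The trace
$\tau$, centering and conditional expectations act on matrices entry by entry.
The letter $C$ stands for constants which depend only on the degrees involved.

For a rectangular matrix $x$ over $\M$ we put
$\norm{x}_2^2=\sum\tau(x_{kl}^*x_{kl})$. Its \emph{rank} $\rk x$ is the
nonnormalized trace of its left support, or equivalently of its right support.
The rank is also defined for affiliated operators. It is subadditive and
satisfies $\rk(xyz)\leq\rk y$. The distribution functions of selfadjoint
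operators $x,y$ differ by at most $\rk(x-y)$, see \cite{BV}. We write
$$
\mu_\eps(x)=\inf\{\norm{x-y}:\rk y\leq\eps\},\qquad
\delta_\eps(x)=\inf\{\norm{x-y}_2:\rk y\leq\eps\}.
$$
The first quantity is the generalized singular number \cite{FK}, that is, the
least $t$ with $\tau(1_{(t,\infty)}(|x|))\leq\eps$. We have
$\mu_{\eps+\eps'}(x+x')\leq\mu_\eps(x)+\mu_{\eps'}(x')$, and likewise for
$\delta$. For a single operator $\delta_\eps\leq\mu_\eps$. A sequence $x_n$ is
\emph{tight} if $\sup_n\mu_\eps(x_n)<\infty$ for all $\eps>0$, and it tends to
zero \emph{in measure} if $\mu_\eps(x_n)\to0$ for all $\eps>0$. Convergence of
laws always means weak convergence.

\subsection{Free products and kernels}
Let $\M$ be generated by finitely many free von Neumann subalgebras
$(\A_i)_{i\in I}$. Denote by $\A_i^\circ$ the centered part of $\A_i$, by $H_i$
its closure in $L^2$, and put $H=\bigoplus H_i$. A \emph{tensor of order $k$}
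is an element of $H^{\otimes k}$ which is a finite sum of terms
$a_1\otimes\dots\otimes a_k$ with \emph{letters} $a_j\in\A_{i_j}^\circ$. It is
a \emph{kernel} if only terms with $i_1\neq i_2\neq\dots\neq i_k$ occur. The
orthogonal projection which deletes all other terms is denoted by $\alt$. On
kernels the linear map
$$
W(a_1\otimes\dots\otimes a_k)=a_1\dotsm a_k
$$
is an isometry into $L^2(\M)$, and different orders have orthogonal images.

Let $\cP_d$ be the span of all products of at most $d$ elements of
$\bigcup\A_i$. Every $F\in\cP_d$ has a unique expansion
$F=\sum_{k=0}^dW(f_k)$, and we call $f_d$ the \emph{symbol} of $F$. The symbol
of a product $a_1\dotsm a_d$ is
$\alt(a_1^\circ\otimes\dots\otimes a_d^\circ)$. We denote by $\overline\cP_d$
the set of elements of $\M$ in the $L^2$-closure of $\cP_d$.

For $f=a_1\otimes\dots\otimes a_k$ and $g=b_1\otimes\dots\otimes b_l$ put
$c_p=\tau(a_kb_1)\tau(a_{k-1}b_2)\dotsm\tau(a_{k-p+1}b_p)$, with $c_0=1$, and
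\begin{align*}
f\frown_pg&=c_p\,\alt(a_1\otimes\dots\otimes a_{k-p}\otimes b_{p+1}\otimes\dots\otimes b_l),\\
f\star_pg&=c_{p-1}\,a_1\otimes\dots\otimes a_{k-p}\otimes(a_{k-p+1}b_p)^\circ
\otimes b_{p+1}\otimes\dots\otimes b_l .
\end{align*}
Here $f\star_pg=0$ unless $a_{k-p+1}$ and $b_p$ have the same index. We extend
these operations bilinearly. Repeated use of $ab=(ab)^\circ+\tau(ab)$ gives,
for kernels,
\begin{equation}\label{eq:product}
W(f)W(g)=\sum_{p=0}^{k\wedge l}W(f\frown_pg)+\sum_{p=1}^{k\wedge l}W(f\star_pg).
\end{equation}
All terms on the right have different orders. Let $\norm{f}_{(j)}$ be the
operator norm of $f\in H^{\otimes j}\otimes H^{\otimes(k-j)}$ viewed as a
matrix. Then
\begin{equation}\label{eq:contraction}
\norm{f\frown_pg}_2\leq\min\bigl(\norm f_{(k-p)}\norm g_2,\ \norm f_2\norm g_{(p)}\bigr),
\end{equation}
and for kernels \eqref{eq:product} implies
\begin{equation}\label{eq:star}
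\norm{f\star_pg}_2\leq\min\bigl(\norm f_2\norm{W(g)},\ \norm{W(f)}\norm g_2\bigr).
\end{equation}

\subsection{The Ricard--Xu inequalities}
The part of a tensor $f$ whose $j$-th letter has index $i$ can be written as
$\sum x_\alpha\otimes y_{\alpha\gamma}\otimes z_\gamma$, where
$y_{\alpha\gamma}\in\A_i^\circ$ and $(x_\alpha)$, $(z_\gamma)$ are finite
orthonormal systems of tensors. Put $\Gamma_{j,i}(f)=[y_{\alpha\gamma}]$ and
$$
\beta(f)=\max_{j,i}\norm{\Gamma_{j,i}(f)},\qquad
\iota(f)=\max_{j,i}\norm{\Gamma_{j,i}(f)}_2 .
$$
These numbers do not depend on the orthonormal systems. The following
observation will be used repeatedly.
\begin{itemize}
\item[(M)] A Hilbert space contraction applied to the letters before position
$j$, or to those after it, multiplies $\Gamma_{j,i}(f)$ by a scalar
contraction. Hence it increases neither $\norm{\Gamma_{j,i}(f)}$ nor
$\norm{\Gamma_{j,i}(f)}_2$.
\end{itemize}
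Moreover $\iota(\alt f)\leq\iota(f)$ and $\beta(\alt f)\leq2^k\beta(f)$.
Indeed, the projection onto the terms with $i_r=i_{r+1}$ is the average, over
all $s\in\{\pm1\}^I$, of multiplication by $s_{i_r}s_{i_{r+1}}$, and these
multiplications preserve $\beta$.

We need the scalar case of two results of Ricard and Xu
\cite[Sections 2 and 3]{RX}.
\begin{theo}\label{thm:RX}
For every kernel $f$ and every $F=\sum W(f_k)\in\cP_d$,
$$
C^{-1}\norm{W(f)}\leq\max(\norm f_2,\beta(f))\leq C\norm{W(f)},
\qquad \norm{W(f_k)}\leq C_k\norm F,
$$
where $C$ depends only on the order of $f$, and $C_k$ only on $k$.
\end{theo}
Let $Q$ be the orthogonal projection onto the $L^2$-closure of $\cP_d$. By
Kaplansky's density theorem $\norm{Qx}\leq C\norm x$ on $\M$, and every
$G\in\overline\cP_d$ is an $L^2$-limit of elements of $\cP_d$ of norm at most
$C\norm G$. By duality $\norm{Qx}_1\leq C\norm x_1$.

\subsection{Infinitesimal statistics}
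A \emph{statistic of degree at most $d$} is a linear combination of products of
at most $d$ operators, each affiliated with one of the $\A_i$. Every polynomial
of degree $d$ in free tuples of random variables is of this form. By truncating
its finitely many factors at a very high level, we see that a statistic differs
from an element of $\cP_d$ by an operator of arbitrarily small rank.

Adjoin copies $\A_i'$ of the $\A_i$ so that all $2|I|$ algebras are free. For
$J\subseteq I$ let $F^J$ be the image of $F$ under the embedding which replaces
$\A_i$ by $\A_i'$ for $i\in J$. Now let $F_n$ be a statistic in free algebras
$(\A_{n,i})_{i\in I_n}$. We call the sequence \emph{infinitesimal} if
\begin{equation}\label{eq:inf}
\lim_{n\to\infty}\max_{i\in I_n}\mu_\eps\bigl(F_n-F_n^{\{i\}}\bigr)=0
\qquad\text{for all }\eps>0 .
\end{equation}
For instance, a sequence of polynomials is infinitesimal if setting any one
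variable equal to zero has a uniformly vanishing effect in measure. For sums
this is the usual hypothesis. By telescoping, \eqref{eq:inf} remains true when
the maximum is taken over all sets $J$ of a fixed size.

For bounded $G$ put $\Inf(G)=\max_i\norm{G-G^{\{i\}}}_2$. If $G=\sum W(g_k)$,
then $\frac12\norm{G-G^J}_2^2$ is the squared norm of the terms which contain
an index from $J$. Hence $\Inf(G)$ is comparable to $\max_k\iota(g_k)$, and
$\norm{G-G^J}_2\leq|J|\Inf(G)$. Clearly
$\Inf(GG')\leq\norm G\Inf(G')+\Inf(G)\norm{G'}$. A uniformly bounded sequence
is infinitesimal if and only if $\Inf(G_n)\to0$.

\subsection{Free L\'evy fields}
Let $\E_0$ be a Hilbert space with a conjugation $h\mapsto h^*$, and let $\cN$
be a von Neumann algebra with a faithful normal semifinite trace $\Tr$. Put
$\E=\E_0\oplus L^2(\cN)$. For $\xi=h\oplus a$ with $a\in\cN\cap L^2(\cN)$
define, on the full Fock space
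$\C\Omega\oplus\bigoplus_{r\geq1}\E^{\otimes r}$,
\begin{equation}\label{eq:field}
X(\xi)=\ell(\xi)+\ell(\xi^*)^*+\Lambda(a).
\end{equation}
Here $\ell$ is the left creation operator, $\Lambda(a)\Omega=0$, and
$\Lambda(a)$ acts on the first tensor factor by $h'\oplus b\mapsto0\oplus ab$.
This is the standard model of free white noise \cite{GSS,Yang}. The vacuum
state is a faithful trace on the von Neumann algebra generated by the $X(\xi)$,
and the cumulants are those displayed in the introduction.

The \emph{chaos of order at most $d$}, denoted by $\cC_d$, is the closure in
measure of the polynomials of degree at most $d$ in the $X(\xi)$. If $\cN=0$,
the field is semicircular. In this case every vector
$f\in\bigoplus_{r\leq d}\E_0^{\otimes r}$ equals $Y\Omega$ for an operator $Y$
of the algebra with $\norm Y\leq C\norm f_2$. These operators are the sums of
multiple Wigner integrals of order at most $d$ \cite{BS}.

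\subsection{A Chebyshev inequality for kernels}
\begin{lemm}\label{lem:cheb}
Let $g$ be a kernel of order $d\geq1$ and let $\lambda>0$. There is a kernel
$g'$ with
$$
\norm{g'}_2\leq\norm g_2,\qquad\iota(g')\leq\iota(g),\qquad\beta(g')\leq2\lambda,
$$
such that $g-g'$ is the symbol of some $D\in\cP_d$ with
$\rk D\leq d\norm g_2^2/\lambda^2$.
\end{lemm}
\begin{proof}
Fix a position $j$. To define $\Gamma=\Gamma_{j,i}(g)$ we may use kernels
$x_\alpha$ which do not end with the index $i$ and kernels $z_\gamma$ which do
not begin with it. Let $e$ and $e'$ be the spectral projections of $|\Gamma|$
and $|\Gamma^*|$ for $[0,\lambda]$. For every $i$ replace $\Gamma$ by
$(\Gamma e)^\circ=(e'\Gamma)^\circ$. This matrix has norm at most $2\lambda$,
and its $L^2$-norm has not increased.

The new kernel arises from $g$ by a contraction of the first $j$ letters (use
$e'$), and also by a contraction of the last $d-j+1$ letters (use $e$). By (M),
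none of the norms at the other positions increases. The discarded part is the
symbol of
$$
\sum_i\sum_{\alpha,\gamma}W(x_\alpha)\,[\Gamma(1-e)]_{\alpha\gamma}\,W(z_\gamma),
$$
which has rank at most
$\sum_i\norm{\Gamma_{j,i}(g)}_2^2/\lambda^2=\norm g_2^2/\lambda^2$. It remains
to perform this step for $j=1,\dots,d$ in turn.
\end{proof}

\section{Truncation of polynomials in free random variables}

\subsection{A general truncation theorem}
\begin{theo}\label{thm:trunc}
Let $F$ be a statistic of degree at most $d$ and let $\eps>0$. Then there is
$G\in\overline\cP_d$ such that
$$
\norm G\leq C\mu_\eps(F),\qquad\rk(F-G)\leq C\eps,
$$
where $C$ depends only on $d$.
\end{theo}
\begin{Rem}
If the rank is replaced by an $L^p$-norm with $p\geq1$, a decomposition of this
kind follows by applying $Q$. This is the range of the inequalities in
\cite{RX,JPX}. It says nothing about convergence in measure, for which even the
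projection onto the constants is discontinuous. The closest results below $p=1$
that we know are the Khintchine inequalities in degree one of Pisier and Ricard
\cite{PR} and of Cadilhac \cite{Cad}.
\end{Rem}

The main step is an estimate for the symbol. For the sake of the induction we
formulate it for rows $F=(F_1,\dots,F_N)\in\cP_d^N$, whose symbols are rows of
kernels. For $S\subseteq I$ let $f|_S$ consist of the terms of $f$ with all
indices in $S$. We call $f$ \emph{$\eps$-thin} if, for every $S\subseteq I$,
the restriction $f|_S$ is the symbol of a row of rank at most $\eps$ whose
entries are polynomials of degree at most $d$ in $(\A_i)_{i\in S}$.

\begin{prop}\label{prop:symbol}
If $F\in\cP_d^N$ and $\delta_\eps(F)<\theta$, then the symbol of $F$ can be
written as $f=g+\varphi$, where $\norm g_2\leq C\theta$ and $\varphi$ is
$C\eps$-thin. The constant depends only on $d$.
\end{prop}
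We lower the degree by taking the commutator with an operator which acts on the
last letter of a word. This device comes from Voiculescu's dual systems
\cite{V5}, and degree reduction was used to exclude atoms in \cite{CS,MSW}.
Here the operator has to be adapted to $F$.

\begin{proof}
Every symbol is $1$-thin, so we may assume $\eps\leq1/2$. If $d=0$, then $F$ is
a scalar row and $\norm F_2\leq\sqrt2\,\delta_\eps(F)$. Let $d\geq1$ and assume
the claim for $d-1$ and all $N$.

\emph{Step 1. The good part of $F$.}
Write $F=F_a+F_b$ with $\norm{F_a}_2<\theta$ and $\rk F_b\leq\eps$. Intersecting
the complement of the left support of $F_b$ with a spectral projection of
$|F_a^*|$, we obtain a projection $p\in\M$ with
$$
\tau(1-p)\leq2\eps,\qquad\norm{pF}\leq\theta/\sqrt\eps .
$$
Let $1-e\in M_N(\M)$ be the right support of $F_b$. The scalar matrix
$1-\tau(e)$ is positive with trace at most $\eps$, so $\norm{\tau(e)^{-1}}\leq2$.
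Put $u=e\,\tau(e)^{-1}$. Since $Fe=F_ae$ and
$\norm{e^\circ}_2\leq\norm{1-e}_2\leq\sqrt\eps$, we have
$$
\tau(u)=1,\qquad\norm{u-1}_2\leq2\sqrt\eps,\qquad\norm{Fu}_2\leq2\theta .
$$
Let $E_i$ be the conditional expectation onto $\A_i$ and write
$u_i=E_i(u)=1+v_i$. The spaces $H_i$ are orthogonal, and therefore
\begin{equation}\label{eq:vi}
\sum_i\norm{v_i}_2^2\leq4\eps .
\end{equation}

\emph{Step 2. Removing the last letter.}
For a row $w\in L^2(\A_i)^N$ put
$$
\pi_i(w)=w-\tau(w)u_i=w^\circ-\tau(w)v_i\in H_i^N .
$$
Note that $\pi_i$ annihilates every row of $u_i$. Let $L_i\subseteq L^2(\M)$ be
the closed span of $1$ and the reduced words which do not end with the index
$i$. Multiplication identifies $L_i\otimes L^2(\A_i)$ with $L^2(\M)$. With
$\cK=\bigoplus_iH_i^N$ we define
$$
T=\bigoplus_iT_i:L^2(\M)^N\to L^2(\M)\otimes\cK,\qquad
T_i(xw)=x\otimes\pi_i(w)\quad(x\in L_i,\ w\in L^2(\A_i)^N).
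$$
The terms $w^\circ$ together form the contraction which splits off the last
letter of a word. By \eqref{eq:vi} the terms $\tau(w)v_i$ form an operator of
norm at most $2\sqrt\eps$. Thus $\norm T\leq3$.

Let $u^{(k)}$ be the $k$-th row of $u$. The images under $T$ of the rows of the
identity matrix have total squared norm $\sum\norm{v_i}_2^2$. Consequently
$$
\Bigl(\sum_k\norm{Tu^{(k)}}_2^2\Bigr)^{1/2}\leq2\sqrt\eps+3\norm{u-1}_2\leq8\sqrt\eps .
$$
Let $\M$ act from the left on the factor $L^2(\M)$ and put
$$
F'=T(Fu)-\sum_kF_k\,Tu^{(k)}=\sum_k[T,F_k]\,u^{(k)} .
$$
The estimates above give
\begin{equation}\label{eq:pF'}
\norm{pF'}_2\leq3\norm{Fu}_2+8\sqrt\eps\,\norm{pF}\leq14\,\theta .
\end{equation}

\emph{Step 3. The symbol of $F'$.}
Let $a\in\A_i$. It preserves $L_j$ for $j\neq i$, and so it commutes with
$T_j$. It also preserves $L_i\ominus\C$, and so $[T_i,a]$ vanishes on the
orthogonal complement of $L^2(\A_i)^N$. Hence
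$$
[T,a]\xi=1\otimes\pi_i(aE_i\xi)-a\otimes\pi_i(E_i\xi).
$$
For a reduced word $a_1\dotsm a_m$ with indices $i_1,\dots,i_m$ the Leibniz
rule now yields
\begin{equation}\label{eq:leibniz}
[T,a_1\dotsm a_m]u^{(k)}=\sum_{r=1}^m
\bigl(a_1\dotsm a_{r-1}\otimes\pi_{i_r}(a_rw_r)-a_1\dotsm a_r\otimes\pi_{i_r}(w_r)\bigr),
\end{equation}
where $w_r=E_{i_r}(a_{r+1}\dotsm a_mu^{(k)})$. Since $w_m$ is a row of
$u_{i_m}$, we have $\pi_{i_m}(w_m)=0$. It follows that
$F'\in\cP_{d-1}\otimes\cK_0$ for a finite dimensional subspace $\cK_0$ of
$\bigoplus_i(\A_i^\circ)^N$. An orthonormal basis $(\eta_s)$ of $\cK_0$ turns
$F'$ into a row, and $\delta_{2\eps}(F')\leq14\theta$ by \eqref{eq:pF'}.

Write $f=\sum_{i,\alpha}x_{i\alpha}\otimes y_{i\alpha}$, where
$y_{i\alpha}\in(\A_i^\circ)^N$ and the kernels $x_{i\alpha}$ do not end with
the index $i$. Words of length $d-1$ occur in \eqref{eq:leibniz} only for
$m=d$, namely in the first term for $r=d$ and in the second term for $r=d-1$.
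Thus the symbol of $F'\in\cP_{d-1}\otimes\cK_0$ is
\begin{equation}\label{eq:f'}
f'=\sum_{i,\alpha}x_{i\alpha}\otimes\pi_i(y_{i\alpha}u_i)+f'',
\end{equation}
where in each term of $f''$ the last letter and the factor from $\cK$ have the
same index.

\emph{Step 4. Recovering $f$.}
Let $q_i=1_{[1/2,\infty)}(|u_i^*|)\in M_N(\A_i)$. By the polar decomposition
there is $u_i^+\in M_N(\A_i)$ with $u_iu_i^+=q_i$ and $\norm{u_i^+}\leq2$.
Moreover
$$
\norm{v_i}_2\geq\norm{1-q_i}_2-\norm{(1-q_i)u_i}_2\geq\tfrac12\norm{1-q_i}_2,
$$
so $\sum_i\rk(1-q_i)\leq16\eps$. Define $z:\cK\to\cK$ by $z(w)=(wu_i^+)^\circ$
for $w\in H_i^N$. The map $Z=\alt\circ(\mathrm{id}\otimes z)$ takes symbols of
elements of $\cP_{d-1}\otimes\cK_0$ to rows of kernels of order $d$. It has
norm at most $2$, and $Zf''=0$. With the scalar rows
$c_{i\alpha}=\tau(y_{i\alpha}u_i)$ we have
$\pi_i(y_{i\alpha}u_i)u_i^+=(y_{i\alpha}-c_{i\alpha})q_i$. Hence, by
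\eqref{eq:f'}, $f-Zf'$ is the symbol of
$$
\sum_i\Bigl(\sum_\alpha W(x_{i\alpha})(y_{i\alpha}-c_{i\alpha})\Bigr)(1-q_i).
$$
This row has rank at most $16\eps$. The same is true if we sum over $i\in S$
only and replace $x_{i\alpha}$ by $x_{i\alpha}|_S$. Therefore $f-Zf'$ is
$16\eps$-thin.

By induction $f'=g'+\varphi'$, where $\norm{g'}_2\leq C\theta$ and $\varphi'$
is $C\eps$-thin. Then $Z\varphi'$ is $C\eps$-thin as well. Indeed, if
$\varphi'|_S$ is the symbol of a row $D$, then $(Z\varphi')|_S$ is the symbol
of $DB$, where the $s$-th row of the matrix $B$ is the sum of the components of
$z(\eta_s)$ with index in $S$. We conclude by taking $g=Zg'$ and
$\varphi=Z\varphi'+(f-Zf')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
We first claim that for $F\in\overline\cP_d$ with $\delta_\eps(F)<\theta$, and
for any $\lambda>0$, there is $G\in\overline\cP_d$ with
\begin{equation}\label{eq:L2trunc}
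\norm G\leq C\lambda,\qquad\rk(F-G)\leq C\eps',\qquad\text{where }\eps'=\eps+\theta^2/\lambda^2 .
\end{equation}
Let $F\in\cP_d$. We may assume $\eps'\leq1/2$, since otherwise $G=0$ works. In
particular $\theta\leq\lambda$. For $d=0$ take $G=F$. For $d\geq1$,
Proposition~\ref{prop:symbol}, Lemma~\ref{lem:cheb} and Theorem~\ref{thm:RX}
give
$$
F=W(g')+D+F_1,\qquad\norm{g'}_2\leq C\theta,\quad\norm{W(g')}\leq C\lambda,
\quad\rk D\leq C\eps',\quad F_1\in\cP_{d-1}.
$$
Then $\delta_{C\eps'}(F_1)<C\theta$ and induction applies. A general
$F\in\overline\cP_d$ is the sum in $L^2$ of a series
$\sum_{m\geq0}F^{(m)}$ in $\cP_d$ with $\delta_\eps(F^{(0)})<2\theta$ and
$\norm{F^{(m)}}_2<4^{-m}\theta$ for $m\geq1$. We apply the claim to $F^{(m)}$
with the parameters $4^{-m}\eps$ and $2^{-m}\lambda$ and add the results. This
proves \eqref{eq:L2trunc}.

We finish with a self-improvement argument of the type used by Kislyakov and Xu
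\cite{KX}. After a modification of rank $\eps$, and doubling $\eps$, we may
assume $F\in\cP_d$. If $\mu_\eps(F)=0$, take $G=0$. Otherwise normalize so that
$F=x_0+x_1$ with $\rk x_0\leq\eps$ and $\norm{x_1}=\mu_\eps(F)=1$. Call
$\Phi\geq1$ \emph{admissible} if
$$
F=y_0+y_1,\qquad y_1\in\overline\cP_d,\quad\norm{y_1}\leq\Phi,\quad\rk y_0\leq\Phi\eps .
$$
Every large $\Phi$ is admissible. Given such a decomposition, the operator
$x_1-y_1=y_0-x_0$ has norm at most $2\Phi$ and rank at most $2\Phi\eps$. Its
$L^1$-norm is thus at most $4\Phi^2\eps$. Consider
$$
w=F-Qx_1=x_0+(x_1-Qx_1)=y_0-Q(x_1-y_1)\in\overline\cP_d .
$$
Let $1-p$ be the left support of $x_0$ and let $e$ be the right support of
$y_0$. Then $\norm{pw}\leq C$ and $\norm{pw(1-e)}_1\leq C\Phi^2\eps$, whence
$$
\delta_\eps(w)^2\leq\norm{pwe}_2^2+\norm{pw(1-e)}_2^2\leq C\Phi^2\eps .
$$
Apply \eqref{eq:L2trunc} to $w$ with $\lambda=\Phi^{2/3}$ and add $Qx_1$ to the
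bounded part. This shows that $C\Phi^{2/3}$ is admissible. After finitely many
iterations we reach an admissible value which depends only on $d$.
\end{proof}

\subsection{Truncation of infinitesimal sequences}
When the tails are heavy, a modification of rank $\eps$ may create influential
variables. The restriction property of thin symbols allows us to avoid this.

\begin{prop}\label{prop:inftrunc}
Let $F_n$ be a tight infinitesimal sequence of statistics of degree at most
$d$. For every $\eps>0$ there are $G_n\in\cP_d$ with
$$
\sup_n\norm{G_n}<\infty,\qquad\Inf(G_n)\to0,\qquad\rk(F_n-G_n)\leq C\eps .
$$
\end{prop}
\begin{proof}
After modifications of rank $\eps/n$ we may assume $F_n\in\cP_d$. We prove the
conclusion by induction on $d$, using only the following hypothesis for the
given $\eps$:
\begin{equation}\label{eq:hyp}
\sup_n\delta_\eps(F_n)<\infty,\qquad
\lim_{n\to\infty}\max_{|J|\leq m}\delta_\eps(F_n-F_n^J)=0\quad\text{for every }m .
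\end{equation}
For $d=0$ take $G_n=F_n$ if $\eps\leq1/2$, and $G_n=0$ otherwise.

Let $d\geq1$. Choose $m_n\to\infty$ so slowly that the limit in \eqref{eq:hyp}
still vanishes for $m=m_n$. From now on we mostly suppress $n$. By
Proposition~\ref{prop:symbol} the symbol of $F$ is $f=g+\varphi$, where
$\norm g_2$ is bounded and $\varphi$ is $C\eps$-thin. Let $J$ consist of the
$m_n$ indices $i$ for which $\sum_j\norm{\Gamma_{j,i}(g)}_2^2$ is largest, or
of all indices if there are fewer. Then
$\iota(g|_{I\setminus J})^2\leq d\norm g_2^2/m_n\to0$.

Next apply Proposition~\ref{prop:symbol} to $F-F^J$, in the free product of all
$\A_i$ and $\A_i'$. Its symbol is $h+\psi$, where $\norm h_2\to0$ and $\psi$ is
$C\eps$-thin. Restriction to the original indices gives
$f-f|_{I\setminus J}=h|_I+\psi|_I$, that is,
$$
f=\bigl(g|_{I\setminus J}+h|_I\bigr)+\bigl(\varphi|_{I\setminus J}+\psi|_I\bigr).
$$
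The first bracket is bounded in $L^2$ and satisfies $\iota\to0$. We apply
Lemma~\ref{lem:cheb} to it, with a large $\lambda$ independent of $n$, and
obtain
$$
F=W(g')+D+F_1,\qquad\rk D\leq C\eps,\qquad F_1\in\cP_{d-1}.
$$
Here $W(g')$ is uniformly bounded by Theorem~\ref{thm:RX}, and
$\Inf(W(g'))\to0$. Consequently $F_1$ satisfies \eqref{eq:hyp} with $C\eps$ in
place of $\eps$, and the induction hypothesis applies.
\end{proof}

\section{Limit theorems for polynomials of bounded degree}

\subsection{The general limit theorem}
\begin{theo}[Free Khinchin theorem of degree $d$]\label{thm:main}
Let $F_n=(F_{n,1},\dots,F_{n,q})$ be tuples of selfadjoint statistics of degree
at most $d$ in free algebras $(\A_{n,i})_{i\in I_n}$. Assume that every
coordinate is tight and infinitesimal. Then there are a free L\'evy field, a
selfadjoint tuple $Y\in\cC_d^{\,q}$ and a subsequence along which
$$
P(F_n)\xrightarrow{\ d\ }P(Y)
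$$
for every selfadjoint noncommutative polynomial $P$. For every $\eps>0$, each
coordinate of $Y$ differs by an operator of rank at most $\eps$ from a bounded
$G$ with $G\Omega\in\bigoplus_{r\leq d}\E^{\otimes r}$.

Conversely, every selfadjoint tuple in the chaos $\cC_d$ of a free L\'evy field
is such a limit. The $F_n$ can be chosen as polynomials of degree at most $d$
in free identically distributed tuples of bounded variables.
\end{theo}
\begin{Rem}
Let $\cL_d$ be the set of laws of selfadjoint elements of $\cC_d$, taken over
all fields. The theorem says that $\cL_d$ is exactly the set of limit laws of
infinitesimal statistics of degree at most $d$. By a diagonal argument it is
weakly closed. The laws of the selfadjoint variables $c+X(\xi)$ are the
compactly supported freely infinitely divisible laws, so the case $d=q=1$ is
the theorem of \cite{BP}.
\end{Rem}

\subsection{Primitive kernels}
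We first treat bounded sequences. The idea of splitting off factors of lower
degree until the remainder becomes Gaussian is that of \cite{HMP}, and the role
of vanishing contractions is known from \cite{KNPS}. The formulation through
ultraproducts follows the algebraic model of \cite{ESS}. In our situation the
indecomposable pieces need not be semicircular. They carry a product, and this
product produces the jump algebra.

Fix a free ultrafilter $\omega$ on $\N$. Let $\B_k$, $k\geq1$, be the space of
sequences $f=(f_n)$ of kernels of order $k$ over $(\A_{n,i})$ with
$$
\sup_n\norm{W(f_n)}<\infty,\qquad\lim_\omega\iota(f_n)=0 .
$$
We identify two sequences of tensors if $\lim_\omega\norm{f_n-g_n}_2=0$, and we
put $\B_0=\C$. Through $f\mapsto(W(f_n))$ the $\B_k$ become mutually orthogonal
subspaces of the tracial ultraproduct $\prod_\omega\M_n$. By
Theorem~\ref{thm:RX}, $\bigoplus_{k\leq d}\B_k$ consists of the classes of all
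bounded sequences $G_n\in\cP_d$ with $\lim_\omega\Inf(G_n)=0$. Hence
$\B=\bigoplus_k\B_k$ is a $*$-algebra, and by \eqref{eq:product} it is stable
under $\frown_p$ and $\star_p$. We denote its product by juxtaposition.

The part of $f_n\otimes g_n$ deleted by $\alt$ has norm at most
$\iota(f_n)\norm{g_n}_2$. Therefore $f\otimes g=f\frown_0g$ belongs to $\B$.

We call $f\in\B_k$, $k\geq1$, \emph{primitive} if
$\lim_\omega\norm{f_n}_{(j)}=0$ for $0<j<k$. We call it \emph{jump-free} if it
has a representative with $\lim_\omega\beta(f_n)=0$. Let $\fA$ be the span of
the primitive elements of all orders, and let $\E$ be its closure in $L^2$.

\begin{lemm}\label{lem:fock}
The tensor product identifies the full Fock space over $\E$ with the
$L^2$-closure of $\B$, and $\B_k\subseteq\bigoplus_{r\leq k}\E^{\otimes r}$.
Every jump-free element lies in the closed span of tensor products of jump-free
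primitive elements.
\end{lemm}
\begin{proof}
Consider tensor products $a_1\otimes\dots\otimes a_r$ and
$b_1\otimes\dots\otimes b_s$ of primitive elements, of the same total order. If
$a_1$ and $b_1$ have different orders, the inner product vanishes because the
longer one is primitive. Otherwise it contains the factor
$\langle a_1,b_1\rangle$, and we continue with $a_2$ and $b_2$. Thus the Fock
space embeds isometrically.

Now let $f\in\B_k$ and $0<j<k$. Take the singular value decomposition at the
cut after $j$ letters,
$$
f_n=\sum_m\sigma_{n,m}\,x_{n,m}\otimes y_{n,m},\qquad
\sigma_{n,1}\geq\sigma_{n,2}\geq\dots,
$$
and put $\sigma_m=\lim_\omega\sigma_{n,m}$. The kernel $\sigma_{n,m}x_{n,m}$ is
obtained by pairing the last $k-j$ letters of $f_n$ with a unit vector. If
$\sigma_m>0$, then (M) and Theorem~\ref{thm:RX} show that $(x_{n,m})_n$ defines
an element $x_m\in\B_j$. In the same way we get $y_m\in\B_{k-j}$.

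Choose $m_n\to\infty$ along $\omega$ so slowly that
$\lim_\omega\sum_{m\leq m_n}\sigma_{n,m}^2=\sum_m\sigma_m^2$, and let $f_n'$ be
the sum of the terms with $m>m_n$. Then
$$
f=\sum_{\sigma_m>0}\sigma_m\,x_m\otimes y_m+f'\quad\text{in }L^2,\qquad
\norm{f_n'}_{(j)}\leq\norm{f_n}_2/\sqrt{m_n}.
$$
The first identity shows that $f_n'$ and $\alt f_n'$ have the same class. The
tensor $f_n'$ arises from $f_n$ by a projection of the first $j$ letters, and
also by a projection of the last $k-j$ letters. So $\beta$, $\iota$ and the
norms $\norm\cdot_{(j')}$ at all cuts do not increase. In particular
$f'\in\B_k$.

Carrying this out for $j=1,\dots,k-1$ leaves a primitive remainder. The factors
which were split off have lower order, and induction on $k$ applies. All these
operations preserve the property of being jump-free.
\end{proof}

\begin{lemm}\label{lem:action}
For $a,b\in\fA$ the element $a\circ b=\sum_{p\geq1}a\star_pb$ belongs to $\fA$,
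and
\begin{equation}\label{eq:action}
a\,(b\otimes g)=a\otimes b\otimes g+\tau(ab)\,g+(a\circ b)\otimes g
\qquad\text{for all }g\in\B .
\end{equation}
If $a$ is jump-free, then $a\circ b=0$.
\end{lemm}
\begin{proof}
Let $a$ and $b$ be primitive of orders $k$ and $l$. Pairing the first
$j\leq k-p$ letters of $a_n\star_pb_n$ with a unit vector gives
$a_n'\star_pb_n$, where $a_n'$ is a kernel with
$\norm{a_n'}_2\leq\norm{a_n}_{(j)}$. By \eqref{eq:star},
$$
\norm{a_n\star_pb_n}_{(j)}\leq\norm{a_n}_{(j)}\norm{W(b_n)}\to0 .
$$
The cuts to the right of the merged letter are treated symmetrically. Hence
$a\star_pb$ is primitive.

We expand the left side of \eqref{eq:action} by \eqref{eq:product}. The term
$\frown_0$ is $a\otimes b\otimes g$. By \eqref{eq:contraction} the terms
$\frown_p$ with $0<p<k$ vanish, and so does $\frown_k$ when $k<l$. For $k=l$
the term $\frown_k$ is $\tau(ab)g$. For $k>l$ it is
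$(a\frown_lb)\frown_{k-l}g$, which is zero since $a\frown_lb=0$.

For $p\leq l$ the term $\star_p$ is $(a\star_pb)\otimes g$, because the
operation does not change the index of the last letter of $b$. For $l<p\leq k$
we have
$$
a_n\star_p\alt(b_n\otimes g_n)=(a_n\frown_lb_n)\star_{p-l}g_n .
$$
Here $\alt$ has no effect: the last letter of $b_n$ and the first letter of
$g_n$ meet adjacent letters of $a_n$, and these have different indices. The
right side tends to zero by \eqref{eq:contraction} and \eqref{eq:star}. This
proves \eqref{eq:action}.

Finally, $a_n\star_pb_n$ is obtained by applying the matrices
$\Gamma_{k-p+1,i}(a_n)$ to mutually orthogonal parts of $b_n$ and then
centering. The results for different $i$ are orthogonal. Hence
$\norm{a_n\star_pb_n}_2\leq\beta(a_n)\norm{b_n}_2$, which gives the last
assertion.
\end{proof}

\begin{prop}\label{prop:structure}
The von Neumann algebra generated by $\B$ has a trace preserving embedding into
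the algebra of a free L\'evy field, under which
$\bigoplus_{k\leq d}\B_k\subseteq\cC_d$. The vectors of these elements lie in
$\bigoplus_{r\leq d}\E^{\otimes r}$, and those of the jump-free elements lie in
$\bigoplus_{r\leq d}\E_0^{\otimes r}$.
\end{prop}
\begin{proof}
The space $\fA$ is selfadjoint. By \eqref{eq:action}, $a\circ b$ is the
orthogonal projection of $ab$ onto $\E$. Hence $b\mapsto a\circ b$ is bounded,
$(a\circ b)^*=b^*\circ a^*$, and
\begin{equation}\label{eq:hilbert}
\langle a\circ b,c\rangle=\tau(c^*ab)=\langle b,a^*\circ c\rangle=\langle a,c\circ b^*\rangle .
\end{equation}
The projection of $a(bc)$ onto $\E$ is $\tau(ab)c+\tau(bc)a+a\circ(b\circ c)$.
Applying this to $c^*(b^*a^*)$ and taking adjoints, we find the same expression
with $(a\circ b)\circ c$. Thus $\circ$ is associative.

Let $\E_1$ be the closed span of $\fA\circ\fA$, let $\E_0=\E\ominus\E_1$, and
let $P_1$ be the projection onto $\E_1$. It commutes with the involution. By
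\eqref{eq:hilbert}, $a\circ b$ depends only on $P_1a$ and $P_1b$. Therefore
$P_1\fA$ is a Hilbert algebra. By the standard theorem on Hilbert algebras
\cite[Part~I, Chapters 5 and 6]{Dix}, its left multiplications generate a von
Neumann algebra $\cN$ with a faithful normal semifinite trace, such that
$\E_1=L^2(\cN)$ and $P_1\fA\subseteq\cN\cap L^2(\cN)$. The operators
$b\mapsto a\circ b$ vanish on $\E_0$, again by \eqref{eq:hilbert}.

Comparing \eqref{eq:action} with \eqref{eq:field}, we see that each $a\in\fA$
acts on the Fock space of Lemma~\ref{lem:fock} as $X(a)$. By
\eqref{eq:action} and induction, $a_1\otimes\dots\otimes a_r$ is a polynomial
of degree at most $r$ in elements of $\fA$. So Lemma~\ref{lem:fock} shows that
$\fA$ generates the same von Neumann algebra as $\B$, and that $\B_k$ lies in
the $L^2$-closure of the polynomials of degree at most $k$. Jump-free primitive
elements belong to $\E_0$, by Lemma~\ref{lem:action} and \eqref{eq:hilbert}.
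\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:inftrunc} to each coordinate and take real parts.
For every $m$ we obtain selfadjoint tuples $G_n^{(m)}$ in $\cP_d$ which are
bounded in $n$, infinitesimal, and within rank $2^{-m}$ of $F_n$ in each
coordinate. They define tuples $G^{(m)}$ in $\bigoplus_{k\leq d}\B_k$. By
Proposition~\ref{prop:structure} all of them lie in the chaos $\cC_d$ of one
field.

Rank bounds pass to the ultraproduct. Hence the coordinates of
$G^{(m)}-G^{(m')}$ have rank at most $2^{-m}+2^{-m'}$. It follows that
$G^{(m)}$ converges in measure to a selfadjoint tuple $Y\in\cC_d^{\,q}$, and
that the coordinates of $Y-G^{(m)}$ have rank $O(2^{-m})$.

Choose a subsequence along which the countably many mixed moments of the
$G_n^{(m)}$ converge to their limits along $\omega$. Then
$P(G_n^{(m)})\xrightarrow{d}P(G^{(m)})$ for all $m$ and $P$. Both
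$P(F_n)-P(G_n^{(m)})$ and $P(Y)-P(G^{(m)})$ have rank at most $C_P2^{-m}$, so
the corresponding distribution functions are uniformly close. Letting
$m\to\infty$ proves the first part.

For the converse, let $Y$ be the limit in measure of tuples $Y_n$ of
selfadjoint polynomials of degree at most $d$ in a field $X$. Let
$X_1,\dots,X_N$ be free copies of the field in which the inner product of
$\E_0$ and the trace $\Tr$ are divided by $N$. Since cumulants are additive,
$X_1+\dots+X_N$ has the distribution of $X$. Substituting this sum into $Y_n$
gives a tuple $F_n$ with the same distribution as $Y_n$. For fixed $\xi$ the
operators $X_k(\xi)$ are bounded uniformly in $N$, and their $L^2$-norm is
$O(N^{-1/2})$. So we can choose $N=N_n$ such that $\Inf\leq1/n$ for every
coordinate of $F_n$. This sequence has the required properties.
\end{proof}

\subsection{Finite variance and the Wigner chaos}
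We return to free copies of a single variable, as in \cite{EL,DN}.

\begin{theo}\label{thm:wigner}
Let $X_1,X_2,\dots$ be free copies of a centered, possibly unbounded,
selfadjoint variable $X$ of variance $1$. Consider selfadjoint finite sums
$$
F_n=\sum_{r=0}^d\ \sum_{i_1\neq i_2\neq\dots\neq i_r}
a_n(i_1,\dots,i_r)\,X_{i_1}X_{i_2}\dotsm X_{i_r}
$$
such that $\sum_w|a_n(w)|^2$ is bounded and
$\max_i\sum_{w\ni i}|a_n(w)|^2\to0$. The limit laws of such sequences are
exactly the laws of selfadjoint sums of multiple Wigner integrals of order at
most $d$. This set of laws is weakly closed.
\end{theo}
\begin{proof}
Let $X^{(m)}$ be bounded centered functions of $X$ of variance $1$ which
converge to $X$ in $L^2$. Replacing $X$ by $X^{(m)}$ changes $F_n$ by
$O(\norm{X-X^{(m)}}_2)$ in $L^2$, uniformly in $n$. After the replacement each
matrix $\Gamma_{j,i}$ is a scalar matrix times $X_i^{(m)}$, so that
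$\beta\leq\norm{X^{(m)}}\,\iota\to0$. The resulting elements $G^{(m)}\in\B$
therefore have jump-free components. By Proposition~\ref{prop:structure} their
vectors lie in $\bigoplus_{r\leq d}\E_0^{\otimes r}$. They form a Cauchy
sequence in $L^2$. Its limit is a sum of Wigner integrals, and it has the limit
law of $F_n$.

Conversely, consider a selfadjoint sum of Wigner integrals whose kernels
involve only finitely many real orthonormal vectors $h_1,\dots,h_s$. Replace
$h_1,\dots,h_s$ by the normalized sums of the $X_i$ over $s$ disjoint blocks of
length $n$, and apply $W\circ\alt$. This gives a sequence $F_n$ as in the
statement. If $X$ is bounded, the block sums are orthonormal jump-free elements
of $\B_1$, and by Proposition~\ref{prop:structure} the limit of $F_n$ along
every $\omega$ has the given law. Unbounded $X$ is handled by the replacement
above, and general kernels by approximation in $L^2$ and a diagonal argument.

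Finally, let $Y_n$ be selfadjoint sums of Wigner integrals of order at most $d$
whose laws converge. The inequality $\norm{Y_n}\leq C\norm{Y_n}_2$ implies that
$|Y_n|\geq\frac12\norm{Y_n}_2$ on a spectral projection of trace at least
$3/(4C^2)$. Tightness therefore forces $\norm{Y_n}_2$ to be bounded. By the
previous paragraph and a diagonal argument, the limit law is that of a sequence
$F_n$ as in the statement, and the first paragraph applies.
\end{proof}

\subsection{Limit laws with compact support}
\begin{cor}
Let $F_n$ be an infinitesimal sequence of selfadjoint statistics of degree at
most $d$ whose laws converge to $\nu$.
\begin{enumerate}
\item If $\nu$ is supported in $[-R,R]$, then there are selfadjoint
$G_n\in\overline\cP_d$ with $\rk(F_n-G_n)\to0$ and $\limsup\norm{G_n}\leq CR$.
\item Either $\nu$ is a point mass or its support is infinite.
\end{enumerate}
\end{cor}
\begin{proof}
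For (1), choose $\eps_n\to0$ with $\limsup\mu_{\eps_n}(F_n)\leq R$, apply
Theorem~\ref{thm:trunc} and take real parts.

For (2), suppose that $\nu$ has finite support. The sequence $G_n$ from (1) is
bounded and infinitesimal. After approximation in $L^2$ by bounded elements of
$\cP_d$, it defines an element $G\in\B$ with law $\nu$. If $G$ is not a scalar,
let $g\in\B_k$, $k\geq1$, be its nonzero component of highest order. For a
monic polynomial $P$ of degree $m$ the component of $P(G)$ in $\B_{km}$ is
$g^{\otimes m}\neq0$. So no nonzero polynomial vanishes on the support of
$\nu$, which is a contradiction.
\end{proof}
In particular, a statistic of bounded degree which is close to a projection of
trace $1/2$ always has an influential variable.

\section{Concluding Remarks}

\subsection{Quadratic forms}
The free tangent law is the law of $X(0\oplus a)$, where $a$ is the diagonal
operator with eigenvalues $2/(k\pi)$, $k\in\mathbb Z$ odd; compare
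\cite[Section~5]{EL}. Like the other limits in that paper it is freely
infinitely divisible. This is no longer true for general triangular arrays.

Let $p_1,\dots,p_n$ be free projections of trace $1/n$. Their sum $S_n$
converges in distribution to $s^2$, where $s$ is a standard semicircular
variable. Hence
$$
2+\sum_{k\neq l}p_kp_l-3\sum_kp_k^2=S_n^2-4S_n+2\xrightarrow{\ d\ }s^4-4s^2+2 .
$$
Write $s=2\cos\vartheta$, where $\vartheta$ has density
$\frac2\pi\sin^2\vartheta$ on $[0,\pi]$. The limit is $2\cos4\vartheta$, which
has the arcsine law. Its fourth free cumulant is $-2$, so it is not freely
infinitely divisible. Thus $\cL_2$ is strictly larger than $\cL_1$.

\subsection{Open questions}
Theorem~\ref{thm:main} describes $\cL_d$ by a stochastic representation. For
$d\geq2$ we have no analytic criterion comparable to the Nevanlinna
representation of the $R$-transform, and we do not know whether all inclusions
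$\cL_d\subseteq\cL_{d+1}$ are strict. The converse part of the theorem uses free
tuples. Every limit arising from single free variables belongs to $\cL_d$, but
we have not determined whether these limits exhaust $\cL_d$ when $d\geq2$.

\end{document}
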